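\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\let\mod=\undefined
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\bdim}{\mathbf{dim}}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
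\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakR}{\mathfrak{R}}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\title[Singularities of components of module varieties]
{Singularities of irreducible components \\ of module varieties \\ over quasi-tilted algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{quasi-tilted algebra, module variety, irreducible component, jet scheme, rational singularities, Du Bois singularities}

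\subjclass[2020]{16G20, 14B05, 14E18, 14L30}

\begin{document}

\begin{abstract}
We work in characteristic zero. For every quasi-tilted algebra, tame or wild, and every dimension vector we prove that the components of maximal dimension of the module variety have Du Bois singularities. If the algebra is tame and the dimension vector is that of an indecomposable module, then all components are normal, Cohen--Macaulay and have rational singularities. For a tilted algebra of Euclidean type we show that the normalization of every component of every module variety has rational singularities. We also exhibit a nonnormal component over a tubular algebra.
\end{abstract}

\maketitle

We fix an algebraically closed field $k$ of characteristic zero. Algebras and modules are finite dimensional, and schemes are of finite type over $k$. Varieties are reduced, but may be reducible. A variety $\calV$ has rational singularities if it is normal and $R^p \pi_* \calO = 0$ for $p > 0$, where $\pi$ is a resolution of singularities of $\calV$. Such a variety is Cohen--Macaulay.

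\section*{Introduction and the main results}

The modules of dimension vector $\bd$ over an algebra $\Lambda$ are parameterized by an affine variety $\mod_\Lambda (\bd)$, which is the reduced scheme of the scheme $\calM_\Lambda (\bd)$ cut out by the relations of $\Lambda$~\eqref{sub_scheme}. Hereditary algebras give affine spaces. The quasi-tilted algebras~\eqref{sub_bisection} come next from the homological point of view. Their module varieties are singular and may have many irreducible components of different dimensions. One would like to know how bad the singularities of these components are.

Most of the known answers concern special dimension vectors or special components. Let $\Lambda$ be tame quasi-tilted and let $\bd$ be the dimension vector of an indecomposable module. Bobi\'nski and Skowro\'nski~\cite{BS} proved that $\mod_\Lambda (\bd)$ has at most two components, and that it is normal when it has one. Bobi\'nski and Zwara~\cite{BZ06} showed that the orbit closures of indecomposable directing modules over tame algebras are normal and Cohen--Macaulay. Bobi\'nski~\cite{Bob} then proved that all components of $\mod_\Lambda (\bd)$ are regular in codimension one. For regular modules over canonical and concealed canonical algebras see~\cite{Bob08, BZ17}.

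Our first result puts no restriction on the representation type or on the dimension vector. We denote by $J_m$ the scheme of $m$-jets~\eqref{sub_jets}, and by $a_\Lambda (\bd)$ the expected dimension of $\mod_\Lambda (\bd)$~\eqref{sub_scheme}.

\begin{theorem} \label{thm_DB}
Let $\Lambda$ be a quasi-tilted algebra, $\bd$ a dimension vector, and $n = \dim \mod_\Lambda (\bd)$.
\begin{enumerate}
\item We have $\dim J_m (\calM_\Lambda (\bd)) = (m + 1) n$ for each $m \geq 0$.
\item Every union of $n$-dimensional irreducible components of $\mod_\Lambda (\bd)$ has Du Bois singularities. In particular, such a component is seminormal, and it is normal if and only if it is unibranch.
\item If $n = a_\Lambda (\bd)$, then $\calM_\Lambda (\bd)$ is a reduced complete intersection with Du Bois singularities.
\end{enumerate}
\end{theorem}

By Musta\c{t}\u{a}'s formula~\cite{Mus}, part~(1) says that the log canonical threshold of the module scheme equals its codimension. When there are few components we obtain more.

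\begin{theorem} \label{thm_rational}
Let $\Lambda$ be a quasi-tilted algebra and let $\calV$ be an irreducible component of $\mod_\Lambda (\bd)$ of maximal dimension. Then $\calV$ has rational singularities in each of the following cases:
\begin{enumerate}
\item $\mod_\Lambda (\bd)$ is normal;
\item $\Lambda$ is tilted or concealed canonical, and $\calV$ is the only component of maximal dimension;
\item $\Lambda$ is tilted or concealed canonical, and $\mod_\Lambda (\bd)$ has at most two components.
\end{enumerate}
\end{theorem}

In characteristic zero this replaces regularity in codimension one in the main theorem of~\cite{Bob} by a much stronger property.

\begin{corollary} \label{cor_indec}
If $\bd$ is the dimension vector of an indecomposable module over a tame quasi-tilted algebra $\Lambda$, then all irreducible components of $\mod_\Lambda (\bd)$ are normal, Cohen--Macaulay and have rational singularities.
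\end{corollary}

Dimensions of jet schemes give no control of a component at the points where it meets a larger one. By a different method we treat all components for the tilted algebras of tame type, a class which contains the tame concealed algebras.

\begin{theorem} \label{thm_Euclid}
Let $\Lambda$ be a tilted algebra of Dynkin or Euclidean type and let $\bd$ be an arbitrary dimension vector. Then the normalization of every irreducible component of $\mod_\Lambda (\bd)$ has rational singularities.
\end{theorem}

Corollary~\ref{cor_indec} does not extend to all dimension vectors. In Section~\ref{sect_example} we give a tubular algebra with a module variety which is a complete intersection and has a nonnormal component. So seminormality in Theorem~\ref{thm_DB} cannot be improved to normality, even for tame algebras. Two questions are left open: whether Theorem~\ref{thm_Euclid} holds for all tame quasi-tilted algebras, and whether the normalization is really needed in Euclidean type.

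Theorems~\ref{thm_DB} and~\ref{thm_rational} rest on the observation that a bisection of the module category, as used in~\cite{Bob}, presents the module scheme \'etale locally as a family of vector spaces over a smooth base. We then count jets by dividing by a power of the parameter. This recursion is standard for cones~\cite{EM}, and Budur~\cite{Bud} applied jet estimates to moment maps of quivers. For Theorem~\ref{thm_Euclid} we build a resolution by following reflection functors, in the spirit of the desingularizations of orbit closures by Reineke~\cite{Rei} and Zwara~\cite{Zw02}. Tameness enters through an inequality between Bott's theorem and the Tits form, which is due to Sutar~\cite{Sut} and to L\H{o}rincz and Weyman~\cite{LW}. We need it with coefficients and include a proof.

Sections~\ref{sect_algebras} and~\ref{sect_schemes} contain the preliminaries. Section~\ref{sect_charts} deals with the local structure of module schemes, and Section~\ref{sect_families} with the resolutions. The main results are proved in Section~\ref{sect_proofs}. Our general references are~\cite{ASS} for representation theory and~\cite{Wey} for Schur functors and Bott's theorem.

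\section{Preliminaries on quivers and algebras} \label{sect_algebras}

\subsection{}
Let $Q$ be a quiver without oriented cycles. An arrow $\alpha$ goes from $s_\alpha$ to $t_\alpha$. We write $\rep_Q (\be)$ for the affine space of representations of $Q$ on the spaces $k^{e_x}$. The group $\GL (\be) = \prod_x \GL_{e_x} (k)$ acts on it. The Tits form
\[
q_Q (\bu) = \sum_{x \in Q_0} u_x^2 - \sum_{\alpha \in Q_1} u_{s_\alpha} u_{t_\alpha}
\]
is nonnegative if $Q$ is Dynkin or Euclidean. A representation $F$ is rigid if $\Ext_Q^1 (F, F) = 0$.

\subsection{} \label{sub_reflection}
Let $i$ be a sink of $Q$ and $S (i)$ the simple representation at $i$. For a representation $F$ consider the map
\[
\theta_F : \bigoplus_{t_\alpha = i} F_{s_\alpha} \to F_i.
\]
Replacing $F_i$ by $\Ker \theta_F$ gives a representation $\sigma F$ of the quiver in which the arrows at $i$ are reversed. The reflection functor $\sigma$ is left exact and preserves rigidity. The number $w (F) = \dim \Coker \theta_F$ is the multiplicity of $S (i)$ as a direct summand of $F$, and $F$ is determined up to isomorphism by $\sigma F$ and $w (F)$. The space $(\sigma F)_i$ is dual to $\Ext_Q^1 (F, S (i))$. Hence $(\sigma F)_i = 0$ whenever $F$ is rigid and $w (F) > 0$.

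We call a rigid representation $F$ \emph{terminating} if it can be turned into zero by finitely many operations of two kinds: a reflection at a sink, and the removal of a vertex at which the representation vanishes.

\begin{lemma} \label{lemm_terminating}
Let $F$ be a rigid representation of $Q$. If $Q$ is Dynkin, or if $Q$ is Euclidean and $F$ has a nonzero preprojective direct summand, then $F$ is terminating. A terminating representation has only finitely many subrepresentations up to isomorphism.
\end{lemma}

\begin{proof}
Over a disjoint union of Dynkin quivers a power of the Coxeter functor annihilates $F$. In the Euclidean case we apply reflections until we reach a sink $i$ with $w (F) > 0$. After the next reflection we may remove $i$, and what remains is a union of Dynkin quivers. The last claim follows by induction on the number of operations, because $K \subseteq F$ implies $\sigma K \subseteq \sigma F$ and $w (K) \leq \dim F_i$.
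\end{proof}

\subsection{} \label{sub_bisection}
An algebra $\Lambda$ is quasi-tilted if it has global dimension at most $2$ and each indecomposable module has projective or injective dimension at most $1$. We denote its Euler form by $\langle -, - \rangle$. A pair $(X, Y)$ of $\Lambda$-modules will be called \emph{admissible} if
\[
\pd X \leq 1, \quad \id Y \leq 1, \quad \Hom_\Lambda (Y, X) = 0, \quad \Ext_\Lambda^1 (X, Y) = 0.
\]
A \emph{bisection} is a pair $(\calX, \calY)$ of classes of modules, closed under direct sums and summands, such that all pairs in $\calX \times \calY$ are admissible and every module is the direct sum of such a pair. Then $\calX$ is closed under submodules and $\calY$ under quotients. Every quasi-tilted algebra has a bisection: take for $\calX$ the direct sums of the indecomposables all of whose predecessors have projective dimension at most $1$, and for $\calY$ the direct sums of the remaining ones~\cite[Section~II.1]{HRS}.

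If $\Lambda$ is tilted or concealed canonical, there is a bisection with two further properties:
\begin{enumerate}
\item[(B1)] $\calX$ and $\calY$ define open subsets in each module variety;
\item[(B2)] if $X \in \calX$, $Y \in \calY$ and $\bdim X = \bdim Y$, then $X = 0$.
\end{enumerate}
Indeed, take the geometric bisections of~\cite[Section~3]{Bob}, which satisfy~(B1). In the tilted case $\calX$ and $\calY$ are the torsion-free and the torsion class of a directing tilting module $T$. The form $\langle \bdim T, - \rangle$ is negative on the nonzero modules in $\calX$ and nonnegative on $\calY$, which gives~(B2). In the concealed canonical case $\calX$ consists of the modules preceding the separating tubular family. Here the same holds for $\langle \bh, - \rangle$, where $\bh$ is the dimension vector of a module in a homogeneous tube of this family~\cite{LP}.

\subsection{} \label{sub_tilting}
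Let $T$ be a tilting module over $H = k Q$, with indecomposable summands $T_x$, and let $\Lambda = \End_H (T)$. Then $\Lambda$ is tilted, and its type is the underlying graph of $Q$. As $H$ is hereditary, $T$ is also cotilting. So the functors
\[
\Phi = \Hom_H (-, T) \qquad \text{and} \qquad \Psi = \Hom_\Lambda (-, T),
\]
with the evaluation maps, give a duality between
\[
\calC = \{ X \mid \Ext_H^1 (X, T) = 0 \}
\]
and a class of $\Lambda$-modules containing all submodules of projectives. The vectors $\bdim T_x$ form a basis of $\bbZ^{Q_0}$. It follows that for $X \in \calC$ the vectors $\bdim X$ and $\bdim \Phi X$ determine each other.

It also follows that $T$ is not regular if $Q$ is Euclidean. Passing to $\Lambda^{\op}$ replaces $T$ by its dual and does not change the module varieties. Thus in Euclidean type we may always assume that $T$ has a nonzero preprojective summand.

\section{Module schemes and jets} \label{sect_schemes}

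\subsection{} \label{sub_scheme}
Write $\Lambda = k \Delta / \langle \frakR \rangle$ for a quiver $\Delta$ and a minimal set of relations $\frakR$. The scheme $\calM_\Lambda (\bd) \subseteq \rep_\Delta (\bd)$ is defined by the entries of the matrices $M_\rho$, $\rho \in \frakR$. Subtracting the number of equations from the number of variables we get
\[
a_\Lambda (\bd) = \sum_{\alpha \in \Delta_1} d_{s_\alpha} d_{t_\alpha} - \sum_{\rho \in \frakR} d_{s_\rho} d_{t_\rho}.
\]
The scheme is smooth at every module $M$ with $\Ext_\Lambda^2 (M, M) = 0$ (see~\cite{Gei}).

\subsection{}
For modules $M$ and $N$ let $\bbZ (M, N)$ be the space of the families $Z = (Z_\alpha : M_{s_\alpha} \to N_{t_\alpha})$ such that the matrices
$\left[ \begin{smallmatrix} N_\alpha & Z_\alpha \\ 0 & M_\alpha \end{smallmatrix} \right]$
satisfy the relations. This condition is linear in $Z$. The map
\[
\partial : \prod_x \Hom_k (M_x, N_x) \to \bbZ (M, N), \qquad (\partial h)_\alpha = h_{t_\alpha} M_\alpha - N_\alpha h_{s_\alpha},
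\]
has kernel $\Hom_\Lambda (M, N)$ and cokernel $\Ext_\Lambda^1 (M, N)$. Its image is denoted by $\bbB (M, N)$. The tangent space at $N$ to the orbit of $N$ is $\bbB (N, N)$.

\subsection{} \label{sub_jets}
The jet scheme $J_m (\calM)$ of a scheme $\calM$ parameterizes its points with values in $k [t] / (t^{m + 1})$. The reduction of a jet modulo $t$ is its centre. If $L \to \calM$ is \'etale, then $J_m (L) = J_m (\calM) \times_\calM L$. If $B$ is smooth and irreducible, then $J_m (B) \to J_{m - p} (B)$ is a bundle of affine spaces of dimension $p \dim B$. We refer to~\cite{Mus} for these facts. The next statement is a combination of known theorems.

\begin{proposition} \label{prop_criterion}
Let $\calM$ be an $n$-dimensional closed subscheme of a smooth irreducible variety $A$. Assume that $\dim J_m (\calM) \leq (m + 1) n$ for all $m$.
\begin{enumerate}
\item Every union of $n$-dimensional components of $\calM$, with its reduced structure, has Du Bois singularities.
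\item Suppose that $\calM$ is an irreducible variety and that, for all $m$, each component of $J_m (\calM)$ of dimension $(m + 1) n$ dominates $\calM$. Then $\calM$ has rational singularities.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $A$ is affine and that $c = \dim A - n$ is positive. Let $\fraka$ be the ideal of $\calM$. Consider a prime divisor $E$ over $A$ with centre $W$, log discrepancy $a (E)$, and $\ord_E (\fraka) = m + 1 \geq 1$. By~\cite[Section~2]{ELM}, the $m$-jets of $\calM$ centred in $W$ form a set of dimension at least $(m + 1) \dim A - a (E)$. Hence $a (E) \geq c \ord_E (\fraka)$, so the pair $(A, \fraka^c)$ is log canonical. Blowing up the generic point of an $n$-dimensional component of $\calM$ gives a divisor with $a (E) = c$. Thus each such component is a log canonical centre. In the situation of~(2) the inequality is strict for $W \neq \calM$, so $\calM$ is a minimal centre.

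We may replace $\fraka^c$ by the divisor $\frac{c}{s} \sum_{j = 1}^s \operatorname{div} (f_j)$, where $s > c$ and the $f_j$ are general linear combinations of generators of $\fraka$. The new pair is log canonical and has the same centres. Unions of log canonical centres are Du Bois~\cite[Theorem~1.4]{KK}. Minimal centres in a smooth variety are normal and have rational singularities (\cite{Kaw}, \cite[Theorem~7.2]{FG}).
\end{proof}

\section{Linear charts} \label{sect_charts}

In this section $\Lambda$ is quasi-tilted, $\calM = \calM_\Lambda (\bd)$, $n = \dim \calM$, and $G = \GL (\bd)$.

\subsection{} \label{sub_linear}
By a \emph{linear scheme} with base $B$ we mean a subscheme
\[
L = \{ (b, z) \in B \times V \mid \mu (b) z = 0 \},
\]
where $B$ is a smooth irreducible variety, $V$ is a vector space, and $\mu$ is a matrix of regular functions on $B$. We identify $B$ with $B \times \{ 0 \}$ and put $L^\times = L \setminus B$.

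The $m$-jets $(\beta, \zeta)$ of $L$ centred in $B$ are divided into sets $\Omega_1, \ldots, \Omega_{m + 1}$ according to the order of $\zeta$ in $t$. Here $\Omega_{m + 1} = J_m (B)$ corresponds to $\zeta = 0$. For $p \leq m$ write $\zeta = t^p \psi$, where $\psi$ is defined modulo $t^{m - p + 1}$ and $\psi (0) \neq 0$. The equation of $L$ becomes $\mu (\beta) \psi \equiv 0$ modulo $t^{m - p + 1}$. Therefore
\begin{equation} \label{eq_strata}
\Omega_p \simeq J_m (B) \times_{J_{m - p} (B)} J_{m - p} (L^\times),
\end{equation}
which is a bundle of affine spaces of dimension $p \dim B$ over $J_{m - p} (L^\times)$.

\begin{proposition} \label{prop_chart}
Let $\calU$ be an open $G$-invariant subscheme of $\calM$, and $W$ an irreducible closed $G$-invariant subset of $\calU$. There exist a linear scheme $L$ with base $B$ and an \'etale morphism $\varphi : L \to \calU$ such that $\varphi (B) \cap W$ is dense in $W$.

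If $\mod_\Lambda (\bd)$ is normal, or if $\Lambda$ is tilted or concealed canonical, then we may also require that
\begin{equation} \label{eq_clean}
\varphi (L^\times) \cap \ol{\varphi (B)} = \varnothing \qquad \text{provided $\dim B = n$.}
\end{equation}
\end{proposition}

\begin{proof}
Let $\bd = \bd' + \bd''$. By semicontinuity, the admissible pairs $(X, Y)$ with $X \oplus Y \in \calU$ form an open subscheme of $\calM_\Lambda (\bd') \times \calM_\Lambda (\bd'')$. It is smooth by~\eqref{sub_scheme}. If $\Lambda$ is tilted or concealed canonical, we keep only the pairs in $\calX \times \calY$, for a bisection satisfying~(B1) and~(B2).

On this open set $\dim \Hom_\Lambda (X, Y) = \langle \bd', \bd'' \rangle$ and $\Hom_\Lambda (Y, X) = 0$. So we can cover it by finitely many irreducible open sets $B_0$, for each of which there are subspaces
\[
U^- \subseteq \prod_x \Hom_k (k^{d_x'}, k^{d_x''}), \qquad V \subseteq \prod_\alpha \Hom_k (k^{d_{s_\alpha}''}, k^{d_{t_\alpha}'})
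\]
complementary to $\Hom_\Lambda (X, Y)$ and to $\bbB (Y, X)$, respectively, for all $(X, Y) \in B_0$. Since $\Ext_\Lambda^1 (X, Y) = 0$, the map $\partial : U^- \to \bbZ (X, Y)$ is bijective. Put
\[
U^+ = \prod_x \Hom_k (k^{d_x''}, k^{d_x'}), \qquad B = U^- \times U^+ \times B_0.
\]
Let $L \subseteq B \times V$ be defined by the linear equations of $\bbZ (Y, X)$, and let
\[
\varphi (u, v, X, Y, Z) =
\left( \begin{bmatrix} 1 & 0 \\ u & 1 \end{bmatrix}
\begin{bmatrix} 1 & v \\ 0 & 1 \end{bmatrix} \right) \cdot
\begin{bmatrix} X & Z \\ 0 & Y \end{bmatrix},
\]
where the dot is the action of $G$. This module degenerates to $X \oplus Y$, so it lies in $\calU$. The extension given by $Z \in V$ splits only if $Z = 0$.

We show that $\varphi$ is \'etale. The substitution $(v, Z) \mapsto Z + \partial v$ identifies $L$ with $U^- \times L'$, where $L'$ is the scheme of all block upper triangular modules with diagonal in $B_0$. Let $R$ be a local Artin $k$-algebra, and let $\varepsilon \neq 0$ be an element of the maximal ideal annihilated by that ideal. Suppose that the reduction of $N \in \calM (R)$ modulo $\varepsilon$ is written as the image of a point of $U^- \times L'$, lying over $(X, Y) \in B_0$. Lift its first coordinate to $u \in U^- \otimes R$. The lower left block of
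$\left[ \begin{smallmatrix} 1 & 0 \\ -u & 1 \end{smallmatrix} \right] \cdot N$
has the form $\varepsilon Z'$, and the relations imply that $Z' \in \bbZ (X, Y)$. Replacing $u$ by $u + \varepsilon u'$ replaces $Z'$ by $Z' - \partial u'$. So exactly one lift $u$ makes this block vanish. This is the infinitesimal criterion for $\varphi$ to be \'etale.

Next fix $(X, Y) \in B_0$ and put $N = X \oplus Y$. The map
\[
(u, v, g', g'') \mapsto \varphi (u, v, g' X, g'' Y, 0)
\]
is defined near $(0, 0, 1, 1)$ and takes values in the orbit of $N$. Its differential at this point has image $\bbB (N, N)$. Hence $\varphi (B)$ contains a dense subset of the orbit. By~\eqref{sub_bisection}, every orbit in $\calU$ arises in this way from one of the finitely many sets $B_0$. For one of them the corresponding orbits in $W$ are dense in $W$, and the first claim follows.

If $\mod_\Lambda (\bd)$ is normal, then so is the reduced scheme of $L$. It is connected, hence irreducible. Thus $\dim B = n$ forces $L^\times = \varnothing$.

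Finally, let $\Lambda$ be tilted or concealed canonical. Suppose that the middle term $M$ of an extension $0 \to X \to M \to Y \to 0$, with $(X, Y) \in B_0$, lies in $\ol{\varphi (B)}$. Having a submodule of dimension vector $\bd''$ is a closed condition, so $M$ has such a submodule $Y'$. The modules $X \cap Y' \in \calX$ and $M / (X + Y') \in \calY$ have equal dimension vectors. They vanish by~(B2), so the extension splits. This proves~\eqref{eq_clean}.
\end{proof}

\subsection{} \label{sub_adapted}
Let $C \subseteq J_m (\calU)$ be irreducible, closed and $G$-invariant. As $G$ is connected, this applies to each component of the jet scheme of an invariant closed subscheme of $\calU$. Apply Proposition~\ref{prop_chart} to the closure $W$ of the set of centres of the jets in $C$. We say that the resulting chart is \emph{adapted} to $C$. A general jet in $C$ lifts to a jet of $L$ centred in $B$. Consequently, for some $p \in \{ 1, \ldots, m + 1 \}$ the preimage $C_p$ of $C$ in $\Omega_p$ satisfies $\dim C_p = \dim C$.

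\begin{proposition} \label{prop_jets}
If $\calU$ is a nonempty open $G$-invariant subscheme of $\calM$, then $\dim J_m (\calU) \leq (m + 1) \dim \calU$ for all $m$.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m = 0$ being clear. Take a component of $J_m (\calU)$ and a chart adapted to it. Since $\varphi$ is \'etale, $\dim B \leq \dim \calU$ and $\dim J_{m - p} (L^\times) \leq \dim J_{m - p} (\calU)$. By~\eqref{eq_strata} and the induction hypothesis,
\begin{equation} \label{eq_bound}
\dim \Omega_p \leq (m - p + 1) \dim \calU + p \dim B
\end{equation}
for $1 \leq p \leq m$, and the same is obvious for $p = m + 1$. The claim follows from~\eqref{sub_adapted}.
\end{proof}

\section{Good families} \label{sect_families}

\subsection{} \label{sub_Bott}
We denote Schur functors by $\Sigma^\mu$, where $\mu$ is a nonincreasing sequence of integers. Let $\calR$ and $\calQ$ be the tautological subbundle and quotient bundle on a Grassmannian. Bott's theorem~\cite[Section~4.1]{Wey} says the following about the bundle $\Sigma^\mu \calR \otimes \Sigma^\nu (\calQ^*)$.
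\begin{itemize}
\item If $\mu_j + \nu_l = j + l - 1$ for some $j$ and $l$, it has no cohomology.
\item Otherwise its cohomology lies in a single degree, equal to the number of pairs $(j, l)$ with $\mu_j + \nu_l \geq j + l$.
\end{itemize}
The same holds for the direct images along the Grassmannian bundle of a vector bundle $\calA$. Moreover, for a partition $\lambda$ with at most as many parts as the rank of $\calR$, the direct image of $\Sigma^\lambda (\calR^*)$ is $\Sigma^\lambda (\calA^*)$.

\subsection{}
A family of representations of $Q$ of dimension vector $\br$ over a variety $S$ consists of vector bundles $\calE_x$ of ranks $r_x$ and maps $\calE_{s_\alpha} \to \calE_{t_\alpha}$. Writing these maps in bases gives a morphism from the frame bundle of $\calE = (\calE_x)$ to $\rep_Q (\br)$. We call a bundle on $S$ \emph{negative} if it is a direct sum of bundles $\bigotimes_x \Sigma^{\lambda (x)} (\calE_x^*)$, where the $\lambda (x)$ are partitions. The trivial bundle is negative. Tensor products of negative bundles are negative, and so are their Schur functors indexed by partitions.

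We call the family \emph{good} if
\begin{enumerate}
\item[(G1)] the morphism from the frame bundle to $\rep_Q (\br)$ is smooth;
\item[(G2)] $H^p (S, \calN) = 0$ for all $p > 0$ and all negative bundles $\calN$.
\end{enumerate}
By~(G1), the base of a good family is smooth. It need not be connected.

\begin{proposition} \label{prop_start}
Let $Q$ be Dynkin or Euclidean and $\br \leq \be$. Let $S$ be the variety of pairs $(X, U)$, where $X \in \rep_Q (\be)$ and $U \subseteq X$ is a subrepresentation of dimension vector $\br$. Then the representations $U$ form a good family over $S$.
\end{proposition}

\begin{proof}
The frame bundle is a bundle of affine spaces over the product of $\rep_Q (\br)$ with the variety of injections $(k^{r_x} \to k^{e_x})_x$. This gives~(G1).

Put $\bbG = \prod_x \Gr (r_x, k^{e_x})$ and $\xi = \bigoplus_\alpha \calR_{s_\alpha} \otimes \calQ_{t_\alpha}^*$. Then $S$ is a subbundle of the trivial bundle $\rep_Q (\be) \times \bbG$, with quotient $\xi^*$. By the Koszul resolution, (G2) follows once we know that
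\[
H^p (\bbG, \textstyle\bigwedge^q \xi \otimes \calN) = 0 \qquad \text{for $p > q$,}
\]
where $\calN = \bigotimes_x \Sigma^{\lambda (x)} (\calR_x^*)$. Take an irreducible summand
\[
\bigotimes_x \Sigma^{\mu (x)} \calR_x \otimes \Sigma^{\nu (x)} (\calQ_x^*)
\]
of $\bigwedge^q \xi \otimes \calN$ having cohomology in degree $p = \sum_x p_x$.

Fix $x$ and put $a_j = \mu_j (x) - j$ and $b_l = \nu_l (x) - l$. These sequences decrease strictly. By~\eqref{sub_Bott}, $a_j + b_l \neq -1$ for all $j, l$, and $p_x$ is the size of the Young diagram $\{ (j, l) \mid a_j + b_l \geq 0 \}$. Let $u_x$ be the length of its diagonal, and consider the hook with corner $(j, j)$, $j \leq u_x$. To its boxes $(j', j)$, $j' > j$, assign the numbers $a_{j'}$. To its boxes $(j, l)$, $l > j$, assign the numbers $- b_l - 1$. We get distinct integers in the interval $[- b_j, a_j - 1]$. So the hook has at most $a_j + b_j + 1$ boxes, and summing over $j$ gives
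\begin{equation} \label{eq_hook}
p_x \leq \sum_{j \leq u_x} (\mu_j (x) + \nu_j (x)) - u_x^2.
\end{equation}

The highest weight of our summand is the sum of a weight of $\bigwedge^q \xi$ and a weight of $\calN$. The latter has no positive entry. The former is given by a set of $q$ distinct triples $(\alpha, j, l)$. Thus $\mu_j (x)$ is at most the number of these triples with $s_\alpha = x$ and second entry $j$. Likewise $\nu_l (x)$ is the number of those with $t_\alpha = x$ and third entry $l$. In the sum of the right hand sides of~\eqref{eq_hook} each triple is counted at most twice, and twice only if $j \leq u_{s_\alpha}$ and $l \leq u_{t_\alpha}$. Hence
\[
p \leq q + \sum_\alpha u_{s_\alpha} u_{t_\alpha} - \sum_x u_x^2 = q - q_Q (\bu) \leq q. \qedhere
\]
\end{proof}

\subsection{}
For a representation $F$ and a family $\calE$ over $S$, let $\calH (F, \calE)$ be the variety of pairs $(s, f)$, where $s \in S$ and $f$ is a homomorphism from $F$ to the fibre $\calE (s)$. For the tautological family over $\rep_Q (\be)$ we denote this variety, which is affine, by $\calH (F, \be)$.

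\begin{proposition} \label{prop_tower}
Let $F$ be a terminating representation of $Q$, let $K \subseteq F$ be a subrepresentation, and let $\calE$ be a good family over $S$ of dimension vector $\br = \bdim F - \bdim K$. Then there exist a smooth variety $\widetilde S$ and a proper morphism $\pi : \widetilde S \to \calH (F, \calE)$ such that
\begin{enumerate}
\item $H^p (\widetilde S, \calO) = 0$ for $p > 0$;
\item $\pi^{-1} (s, f)$ is a single point whenever $\Ker f \simeq K$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the number of operations needed to annihilate $F$. If $F = 0$, take $\widetilde S = S$. If $F_x = 0$, then $\calE_x = 0$, and removing $x$ changes nothing.

So let the first operation be the reflection at a sink $i$, leading to a quiver $Q'$. Put $F' = \sigma F$, $K' = \sigma K$ and $\br' = \bdim F' - \bdim K'$. It suffices to construct a good family $\calE'$ of dimension vector $\br'$ over a variety $S'$ and a proper morphism
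\[
\calH (F', \calE') \to \calH (F, \calE)
\]
with the following property: the fibre over each $(s, f)$ with $\Ker f \simeq K$ is one point $(s', f')$, and $\Ker f' \simeq K'$.

\emph{Case 1: $w (F) > 0$.} By~\eqref{sub_reflection}, $F_i' = K_i' = 0$, and $F_i$ is the direct sum of $\bigoplus_{t_\alpha = i} F_{s_\alpha}$ and $k^{w (F)}$. Let $S'$ be the total space of $\calE_i^{\oplus w (F)}$. Let $\calE'$ be the pullback of $\calE$ away from $i$, with $\calE_i' = 0$. Condition~(G1) is inherited, because $\rep_Q (\br) \to \rep_{Q'} (\br')$ is a linear projection. The map $S' \to S$ is affine, and the direct image of $\calO_{S'}$ is a direct sum of negative bundles, so~(G2) holds.

A homomorphism $F \to \calE (s)$ is the same as its restriction away from $i$ together with an arbitrary linear map $k^{w (F)} \to \calE_i (s)$. Thus $\calH (F', \calE') \simeq \calH (F, \calE)$, and the claim on kernels is clear.

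\emph{Case 2: $w (F) = 0$.} Put $\calA = \bigoplus_{t_\alpha = i} \calE_{s_\alpha}$, and let $\theta : \calA \to \calE_i$ be the structure map. Let $a$ be the rank of $\calA$, and write $b = r_i$ and $v = r_i'$. Counting dimensions we get
\begin{equation} \label{eq_dominant}
v = a - b - w (K), \qquad \text{hence} \qquad b \leq a - v.
\end{equation}
Let $S' \subseteq \Gr (v, \calA)$ be the zero scheme of $\calR \to \calA \to \calE_i$. Define $\calE'$ by replacing $\calE_i$ with $\calR$, the reversed arrows being the components of $\calR \to \calA$.

Consider the variety $P$ of pairs $(X, \iota)$, where $X \in \rep_Q (\br)$ and $\iota : k^v \to k^a$ is an injection with $\theta_X \iota = 0$. For fixed $\iota$ these are $v b$ independent linear equations on $\theta_X$. So $P$ is a vector bundle over an open subset of $\rep_{Q'} (\br')$. The bundle over $S'$ of frames of $\calR$ and of all $\calE_x$ is the pullback of $P$ along the smooth morphism in~(G1). It follows that $S'$ is smooth of codimension $v b$ in $\Gr (v, \calA)$ and that $\calE'$ satisfies~(G1).

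In particular, $\calO_{S'}$ is resolved by the Koszul complex with terms $\bigwedge^q (\calR \otimes \calE_i^*)$. By the Cauchy formula these are sums of bundles $\Sigma^\kappa \calR \otimes \Sigma^{\kappa'} (\calE_i^*)$, where $\kappa'$ is conjugate to $\kappa$ and $\kappa_1 \leq b$. Tensor such a term with $\Sigma^\lambda (\calR^*)$, for a partition $\lambda$, and with a negative bundle pulled back from $S$. The result is a sum of bundles $\Sigma^\mu \calR \otimes \calN$, where $\calN$ is negative on $S$ and $\mu_1 \leq b$.

If $\mu_1 \geq 1$, then $\mu_1$ is at most the rank of $\calQ$ by~\eqref{eq_dominant}. So~\eqref{sub_Bott}, with $j = 1$ and $l = \mu_1$, shows that all direct images on $S$ vanish. If $\mu_1 \leq 0$, then the higher direct images vanish and the direct image is negative. By~(G2) for $\calE$, no term of the twisted Koszul complex has higher cohomology. This proves~(G2) for $\calE'$.

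Since $w (F) = 0$, the space $F_i$ is the quotient of $\bigoplus_{t_\alpha = i} F_{s_\alpha}$ by $F_i'$. Hence $\calH (F', \calE')$ is the variety of triples $(s, f, R)$, where $(s, f) \in \calH (F, \calE)$ and $R$ is a $v$-dimensional subspace of $\calA (s)$ with
\[
(\sigma f) (F_i') \subseteq R \subseteq \Ker \theta (s).
\]
Forgetting $R$ is a proper morphism. If $\Ker f \simeq K$, then $\Ker \sigma f \simeq K'$ by left exactness. So $(\sigma f) (F_i')$ has dimension $v$ and is the only possible $R$. The corresponding map $f'$ has kernel $\Ker \sigma f \simeq K'$.
\end{proof}

\begin{proposition} \label{prop_hom}
Let $Q$ be Dynkin or Euclidean and let $F$ be terminating. Then the normalization of each irreducible component $\calV$ of $\calH (F, \be)$ has rational singularities.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemm_terminating} there is $K \subseteq F$ such that the pairs $(X, f) \in \calV$ with $\Ker f \simeq K$ are dense in $\calV$. Let $\calE$ be the family of Proposition~\ref{prop_start} for $\br = \bdim F - \bdim K$. The points of $\calH (F, \calE)$ are the triples $(X, U, f)$ with $f (F) \subseteq U \subseteq X$. Forgetting $U$ is a proper morphism to $\calH (F, \be)$, and $U = f (F)$ is the only choice if $\Ker f \simeq K$.

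Composing with the map of Proposition~\ref{prop_tower}, we get a proper morphism $\widetilde S \to \calH (F, \be)$ whose fibres over a dense subset of $\calV$ are single points. Since $\calV$ is a component, some connected component $\widetilde S_0$ of $\widetilde S$ maps onto $\calV$. In characteristic zero this map is birational, so $\widetilde S_0$ is a resolution of the normalization of $\calV$. The normalization is affine and $H^p (\widetilde S_0, \calO) = 0$ for $p > 0$, which proves the claim.
\end{proof}

\section{Proofs of the main results} \label{sect_proofs}

We keep the notation $\calM$, $n$ and $G$ of Section~\ref{sect_charts}.

\begin{proof}[Proof of Theorem~\ref{thm_DB}]
Proposition~\ref{prop_jets} gives $\dim J_m (\calM) \leq (m + 1) n$. The jets of the regular locus of an $n$-dimensional component give equality. Part~(2) follows from Proposition~\ref{prop_criterion}, because Du Bois varieties are seminormal, and seminormal unibranch varieties are normal in characteristic zero.

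If $n = a_\Lambda (\bd)$, then $\calM$ is a complete intersection, so it has pure dimension $n$ and no embedded components. The bound $\dim J_1 (\calM) \leq 2 n$ shows that it is generically smooth. Hence it is reduced, and~(2) applies to all of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rational}]
We use only charts satisfying~\eqref{eq_clean}. Call a set of $m$-jets \emph{large} if it has dimension $(m + 1) n$. By Proposition~\ref{prop_jets} this is the maximal possible dimension. If $C$ is large and a chart is adapted to it, then some $C_p$ is large~\eqref{sub_adapted}, and~\eqref{eq_bound} forces $\dim B = n$. In that case $\ol{\varphi (B)}$ is a component of $\mod_\Lambda (\bd)$ of maximal dimension.

\emph{Step 1. Let $\calU$ be an open invariant subscheme of $\calM$ which meets $\calV$ and no other $n$-dimensional component. Then each large component $C$ of $J_m (\calU)$ dominates $\calV \cap \calU$.}

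Take a chart of $\calU$ adapted to $C$. Then $\ol{\varphi (B)} = \calV$, so $L^\times$ is \'etale over $\calU \setminus \calV$. This open invariant subscheme has dimension less than $n$. By Proposition~\ref{prop_jets} and~\eqref{eq_strata}, none of $\Omega_1, \ldots, \Omega_m$ is large. Thus the closed subset $C_{m + 1}$ of the irreducible variety $J_m (B)$ is large, so it equals $J_m (B)$. The claim follows.

A large component of $J_m (\calV \cap \calU)$ is also a component of $J_m (\calU)$. So Proposition~\ref{prop_criterion} shows that $\calV \cap \calU$ has rational singularities. Taking $\calU = \calM$ we settle case~(2). We also settle case~(1), since $\mod_\Lambda (\bd)$ is connected and therefore irreducible if it is normal.

\emph{Step 2.} It remains to treat the case in which there are exactly two components $\calV$ and $\calV'$, both of dimension $n$. Let $C$ be a large component of $J_m (\calV)$, and take a chart of $\calM$ adapted to $C$. The scheme $\varphi^{-1} (\calV)$ is reduced, as $\varphi$ is \'etale, and all jets in the sets $C_p$ are jets of this scheme.

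If $\ol{\varphi (B)} = \calV$, then $\varphi^{-1} (\calV) = B$ by~\eqref{eq_clean}. Hence $C_{m + 1} = J_m (B)$ and $C$ dominates $\calV$. By Proposition~\ref{prop_criterion} it is now enough to exclude $\ol{\varphi (B)} = \calV'$.

Assume this equality and put $\calU = \calM \setminus \calV'$. Then $L^\times = \varphi^{-1} (\calU)$. By Step~1, the reduced scheme of $L^\times$ is normal, so its irreducible components $L_1, \ldots, L_r$ are disjoint. They are stable under scaling in $V$, so their images $D_1, \ldots, D_r$ in $B$ are closed. The nonempty fibres of $L^\times \to B$ are punctured vector spaces, hence irreducible. Therefore the $D_j$ are disjoint as well. Let $D$ be their union, with the reduced structure. The scheme $\varphi^{-1} (\calV)$ is the reduced closure of $L^\times$, so it is a subscheme of $D \times V$. Also $\varphi (D) \subseteq \calV \cap \calV'$, so $\dim D < n$.

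Thus every jet $(\beta, \zeta)$ in $C_p$ has $\beta \in J_m (D)$. In particular $C_{m + 1} \neq J_m (B)$, so $C_p$ is large for some $p \leq m$. By~\eqref{eq_strata}, $C_p$ contains the full preimage in $\Omega_p$ of a large component $C'$ of $J_{m - p} (L^\times)$. By Step~1, $C'$ dominates some $L_j$. So we can choose a jet in $C'$ whose centre lies over a regular point of $D$. Its fibre in $\Omega_p$ has dimension $p n$. But the jets in this fibre with $\beta \in J_m (D)$ form a set of dimension at most $p \dim D < p n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_indec}]
We use the following facts from~\cite{BS}, as summarized in~\cite[Section~4]{Bob}. The variety $\mod_\Lambda (\bd)$ has at most two components, each of dimension $a_\Lambda (\bd)$, and it is normal if it is irreducible. If it is reducible, we may pass to the support of $\bd$. Then either $\Lambda$ is tilted or concealed canonical, or it has a sincere indecomposable directing module, in which case it is again tilted~\cite{Rin}. So case~(1) or case~(3) of Theorem~\ref{thm_rational} applies.
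\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_Euclid}]
We compare $\mod_\Lambda (\bd)$ with a variety of homomorphisms. This combines the passage to syzygies used by Richmond~\cite{Ric} with Bongartz's geometric form of tilting~\cite{Bon}.

Write $\Lambda = \End_H (T)$ as in~\eqref{sub_tilting}, where $T$ has a preprojective summand in the Euclidean case. Choose $h \geq \max \{ 1, \sum_x d_x \}$ and put $F = T^h$ and $P = \Phi F = \Lambda^h$. By Lemma~\ref{lemm_terminating}, $F$ is terminating. Let $\calG$ be the variety of submodules $N \subseteq P$ with $\bdim P / N = \bd$.

Let $\calW'$ be the variety of pairs consisting of $M \in \mod_\Lambda (\bd)$ and an epimorphism $P \to M$. It is an open subset of a vector bundle over $\mod_\Lambda (\bd)$ and meets every fibre. Taking kernels makes it a principal $\GL (\bd)$-bundle over $\calG$.

By~\eqref{sub_tilting}, the modules $\Psi N$, $N \in \calG$, have a common dimension vector $\be$. Let $\calW \subseteq \calH (F, \be)$ be the set of pairs $(X, f)$ such that $X \in \calC$ and $\Phi f : \Phi X \to P$ is injective. Over a reduced base, spaces of homomorphisms of constant dimension form a vector bundle. So the $\Phi X$ form a vector bundle over the open set where $X \in \calC$. Hence $\calW$ is open, and taking the image of $\Phi f$ is a morphism $\calW \to \calG$.

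In the same way the $\Psi N$ form a family of representations over $\calG$, equipped with the maps $F = \Psi P \to \Psi N$. This gives a morphism from its frame bundle to $\calW$. The evaluation isomorphisms $X \to \Psi \Phi X$ give the inverse morphism. So $\calW$ is a principal $\GL (\be)$-bundle over $\calG$.

We have obtained smooth surjective morphisms with irreducible fibres
\[
\mod_\Lambda (\bd) \longleftarrow \calW' \longrightarrow \calG \longleftarrow \calW.
\]
They induce bijections between the sets of irreducible components. Normalization commutes with smooth base change, and rational singularities ascend and descend along smooth surjections. The theorem therefore follows from Proposition~\ref{prop_hom}.
\end{proof}

\section{A nonnormal component} \label{sect_example}

\subsection{} \label{sub_Zwara}
We first recall Zwara's example~\cite{Zw03}. Let $Q$ be the Kronecker quiver, with arrows $\alpha, \beta : 1 \to 2$. Let $M$ be the direct sum of the indecomposable representations of dimension vectors $(1, 2)$ and $(2, 1)$. Its orbit closure $\calV_0 \subseteq \rep_Q (3, 3)$ has dimension $18 - 4 = 14$.

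For $j \in \{ 0, 1, 2 \}$, the variety $S_j$ of Proposition~\ref{prop_start} with $\be = (3, 3)$ and $\br = (j + 1, j)$ is irreducible of dimension $14$. By Kronecker's classification the images of the $S_j$ cover the singular pencils, so these have codimension $4$.

The representation $M$ has exactly one subrepresentation of dimension vector $(2, 1)$, so $S_1 \to \calV_0$ is proper and birational. Let $R$ and $R'$ be nonisomorphic indecomposables of dimension vector $(1, 1)$. The fibre over $S (1) \oplus R \oplus R' \oplus S (2)$ consists of the two points $S (1) \oplus R$ and $S (1) \oplus R'$. By Zariski's main theorem, $\calV_0$ is not normal.

\subsection{}
Choose distinct $\lambda_1, \ldots, \lambda_4 \in k$. Add to $Q$ four vertices $\omega_j$, arrows $\gamma_j : \omega_j \to 1$, and relations $(\alpha - \lambda_j \beta) \gamma_j$. The resulting algebra $\Lambda$ is tubular of type $(2, 2, 2, 2)$~\cite{Rin}, hence tame and quasi-tilted. Let $\bd$ have value $3$ at the vertices $1$ and $2$, and value $1$ at each $\omega_j$. A point of $\mod_\Lambda (\bd)$ is a pencil $X \in \rep_Q (3, 3)$ together with a vector in the kernel of each matrix $X_\alpha - \lambda_j X_\beta$. We have $a_\Lambda (\bd) = 18$.

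We claim that $\dim \mod_\Lambda (\bd) = 18$. Prescribe the dimensions of the four kernels and order them as $c_1 \geq \cdots \geq c_4$. We must show that the corresponding pencils have codimension at least $c_1 + \cdots + c_4$. Any two of the four matrices are independent coordinates on $\rep_Q (3, 3)$. So if $c_1 \geq 2$, the codimension is at least $c_1^2 + c_2^2 \geq c_1 + 3 c_2$. If $c_1 \leq 1$, note that the four determinants vanish together only on the singular pencils. By~\eqref{sub_Zwara} they form a homogeneous regular sequence, and the claim follows.

For $X \simeq M$ all four kernels are lines. Hence the closure $\calV$ of the set of modules with $X \simeq M$ is irreducible of dimension $14 + 4 = 18$, and so it is a component. The projection $\calV \to \calV_0$ has a section, given by the zero vectors. A retract of a normal variety is normal, so $\calV$ is not normal. By Theorem~\ref{thm_DB}, it nevertheless has Du Bois singularities.

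\end{document}
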